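\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Tight Approximation Schemes for Item-Symmetric Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the complexity of nearly revenue-optimal auctions for independent bidders with demand constraints, when each bidder's values are item-symmetric but otherwise arbitrarily correlated. For $m$ bidders and $n$ items valued in $[0,1]$, we compute from samples an exactly Bayesian incentive compatible mechanism that loses at most $\eps$ per sellable item. The running time is $\poly(nm/\eps)\,e^{O(h)}$ for an explicit $h\le\sqrt{\ln 2n}/\eps$. The best previous bound was $\poly(m)\,n^{O(1/\eps^2)}$. We prove that the exponent $h$ is optimal up to a constant factor for all $n$, $m$, $\eps$ and every common demand. In particular, the problem has an efficient PTAS and no fully polynomial one.

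For unbounded values we obtain a multiplicative $(1-\eps)$-approximation in time $(nm)^{O(1/\eps)}$ under a second-moment condition on the marginals, and we show that $n^{\Omega(1/\eps)}$ is necessary. For Monotone Hazard Rate marginals we obtain an efficient PTAS.
\end{abstract}

\section{Introduction}

How much computation does a seller need to find an auction that earns almost as much as the best one? For one item, Myerson's theorem~\cite{My} describes the optimum. For many items with correlated values, even one buyer can force the seller to use exponentially many samples and an exponentially long mechanism~\cite{DHN}. Some structure in the prior is needed.

Daskalakis and Weinberg~\cite{DW} showed that symmetry is enough. A distribution on $\mathbb{R}_+^n$ is \emph{item-symmetric} if permuting the coordinates leaves it unchanged. Their main theorem gives additive approximation schemes for Bayesian incentive compatible (BIC) mechanisms in two settings: $k$ items with identically distributed bidders, and $k$ bidders with item-symmetric priors, where $k$ is constant. The second scheme takes time $n^{O(\eps^{-2k})}$. They deduce multiplicative schemes for Monotone Hazard Rate (MHR) marginals.

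Cai, Daskalakis and Weinberg~\cite{CDW} then gave an algorithm that is polynomial in the number of types per bidder. It has a small incentive error, which Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ} showed how to remove. This makes the $k$-items scheme fully polynomial. For item-symmetric priors, \cite[Theorem 8]{CDW} allows any number of bidders and takes time $\poly(m)\,n^{O(1/\eps^2)}$. We know of no better bound for this class. Later schemes, including those of Cai and Huang~\cite{CH}, Kothari et al.~\cite{KMSSW}, and Lin, Shi and Xie~\cite{LSX}, assume that the item values are independent. We return to the correlated problem.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The BIC item-symmetric problem.} There are $n$ items and $m$ independent bidders. Bidder $i$ is additive up to a demand $C_i\in[n]$, and her values come from an item-symmetric prior $\cD_i$. Given the demands and sample access to the priors, find a BIC mechanism whose revenue is close to the optimum $\OPT$.
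\end{minipage}}\medskip

Let $T=\min\{n,\sum_iC_i\}$ be the number of items that can be sold. For $0<\eps\le1/2$ define
\[
b_*=\max\Big\{\frac Tm,\frac1\eps\Big\},\qquad
h=\begin{cases}
n\ln\dfrac{2}{\eps n}&\text{if }n\le1/\eps,\\[2ex]
\dfrac1\eps\sqrt{\ln\dfrac{2n}{b_*}}&\text{if }n>1/\eps.
\end{cases}
\]

\begin{theorem}[Additive approximation]\label{thm:add}
For item-symmetric priors on $[0,1]^n$, there is an algorithm running in time $\poly(nm/\eps)\,e^{O(h)}$ that, with probability at least $0.9$, outputs an exactly BIC, ex-post individually rational mechanism with revenue at least $\OPT-\eps T$.
\end{theorem}

Like the mechanisms of~\cite{DW}, ours draw samples from the priors while they run. Say that a mechanism has \emph{size} $S$ if it is a program of fewer than $S$ bits that requests at most $S$ samples per run. The program may depend on the priors in any way.

\begin{theorem}[Matching lower bound]\label{thm:lower}
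There is an absolute constant $c>0$ with the following property. For all $n,m,\eps$ and every common demand $C\in[n]$, there are item-symmetric priors on $[0,1]^n$ for which no BIC, interim individually rational mechanism of size $\lfloor(\eps/(nm))^4e^{ch}\rfloor$ has revenue at least $\OPT-\eps T$.
\end{theorem}

\begin{remark}
The two theorems have the following consequences.
\begin{itemize}
\item For $k$ bidders, $T\le k\max_iC_i$, so the error is of the same order as in~\cite{DW}.
\item Since $h\le\ln 2n+\eps^{-2}$, the time is always $2^{O(1/\eps^2)}\poly(nm)$. This is an efficient PTAS for any number of bidders. Conversely, a size bound $f(\eps)\,\poly(n)$ for one unit-demand bidder requires $f(\eps)=2^{\Omega(1/\eps^2)}$. To see this, let $\ln n$ be a small constant times $\eps^{-2}$.
\item For a constant number of additive bidders the time is $2^{O(1/\eps)}\poly(n)$. Size $2^{\Omega(1/\eps)}$ is necessary already for one bidder and $\lfloor1/\eps\rfloor$ items, so there is no fully polynomial scheme.
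\item The lower bound is unconditional. It holds even if the designer knows the priors exactly.
\end{itemize}
\end{remark}

The same algorithm gives multiplicative guarantees, under a much weaker hypothesis than MHR.

\begin{theorem}[Multiplicative approximation]\label{thm:mult}
Let the priors be item-symmetric on $\mathbb{R}_+^n$, and suppose we are given $\kappa\ge1$ with $\E[v_{i1}^2]\le\kappa\,\E[v_{i1}]^2<\infty$ for all $i$.
\begin{enumerate}
\item[(a)] In time $(2\kappa nm)^{O(1/\eps)}$ one can compute, with probability at least $0.9$, an exactly BIC, ex-post individually rational mechanism with revenue at least $(1-\eps)\OPT$.
\item[(b)] If the marginals are MHR, time $2^{O(\eps^{-2}\log(1/\eps))}\poly(nm)$ suffices.
\item[(c)] For all small $\eps$ and all $n\ge\eps^{-8}$, there is such a prior for one unit-demand bidder, with $\kappa=4$, on which BIC, interim individually rational mechanisms need size $n^{\Omega(1/\eps)}$ to earn $(1-\eps)\OPT$.
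\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas and their sources. Sections~\ref{sec:reduction} and~\ref{sec:cover} prove Theorem~\ref{thm:add}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendices contain the remaining proofs, including that of Theorem~\ref{thm:mult}.

\section{Preliminaries and notation}\label{sec:prelim}

A feasible allocation gives out each item at most once and gives bidder $i$ at most $C_i$ items. Utilities are quasi-linear. A mechanism is \emph{BIC} if truthful reporting maximizes the expected utility of every type in the domain when the others are truthful. The domain is $[0,1]^n$ in Theorems~\ref{thm:add} and~\ref{thm:lower}, and $\mathbb{R}_+^n$ in Theorem~\ref{thm:mult}. The expectation is over the other bidders' types and the mechanism's coins and samples. A mechanism is \emph{interim individually rational} (IR) if truthful expected utility is nonnegative, and \emph{ex-post IR} if truthful utility is always nonnegative. $\OPT$ is the supremum of revenue over BIC, interim IR mechanisms.

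Arithmetic on values has unit cost, and explicit linear programs are solved in polynomial time. For rational values this hides a factor polynomial in their bit length. Our time bounds also bound the expected running time of the output mechanism and the worst-case number of samples it draws.

A vector is \emph{sorted} if its coordinates are nonincreasing, and $v^\downarrow$ is the sorted rearrangement of $v$. The \emph{ordering} of $v$ is the bijection $\sigma$ from ranks to items with $v_{\sigma(j)}=v^\downarrow_j$, ties broken uniformly at random. Under an item-symmetric prior, $\sigma$ is uniform and independent of $v^\downarrow$. We write $|x|$ for the $\ell_1$ norm, $\one_b$ for the indicator of the first $b$ coordinates, and
\[
X_C=\{x\in[0,1]^n:\ x\text{ is sorted},\ |x|\le C\}.
\]
Each $x\in X_C$ is the vector of marginals of a lottery over sets of at most $C$ items.

For sorted $v$ let $V(b)=v_1+\dots+v_b$, interpolated linearly on $[0,n]$. With $x_{n+1}=0$ we have $\ip vx=\sum_b(x_b-x_{b+1})V(b)$. Hence
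\begin{equation}\label{eq:parts}
|V(b)-V'(b)|\le\alpha b+\beta\ \ \forall b\in[n]
\quad\Longrightarrow\quad
|\ip{v-v'}x|\le\alpha|x|+\beta\ \ \forall x\in X_n.
\end{equation}

We use three published results.

\begin{fact}[{\cite[Theorems 2 and 3]{DW}}]\label{fact:sym}
For item-symmetric priors, averaging a BIC, interim IR mechanism over all relabelings of the items preserves these properties and the revenue. In the averaged mechanism, a sorted type has a sorted interim allocation.
\end{fact}

\begin{fact}[Bronshtein~\cite{Br}; see also~\cite{GS}]\label{fact:br}
The concave $\lambda$-Lipschitz functions on a unit interval that vanish at both endpoints can be partitioned into $\exp(O(1+\sqrt{\lambda/\delta}))$ Borel sets of diameter at most $\delta$ in the supremum norm.
\end{fact}

\begin{fact}[Huber~\cite{Hu}]\label{fact:huber}
Given $\xi>0$ and a coin of unknown bias $p$ with $2p\le1-\xi$, one can flip a coin of bias exactly $2p$ using $O(1/\xi)$ flips in expectation.
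\end{fact}

Fact~\ref{fact:huber} yields the standard \emph{division coin}. Let $y\ge0$ be known and suppose $p\ge y+\xi$. An even mixture of a $(1-p)$-coin and a $y$-coin has bias $(1-p+y)/2$. Doubling and complementing gives a $(p-y)$-coin. Now repeatedly flip either the $y$-coin or the $(p-y)$-coin, chosen uniformly, until one shows heads. That coin is the $y$-coin with probability exactly $y/p$. The expected number of flips is $O(\xi^{-2})$.

\section{Overview of our Approach}\label{sec:overview}

\noindent\textbf{Counting types.} An incentive error of $\eps^2$ per item costs about $\eps$ per item in revenue. Earlier schemes therefore round each value to a multiple of $\eps^2$, which leaves $n^{O(1/\eps^2)}$ sorted types. But allocations are sorted too, so by~\eqref{eq:parts} it suffices to approximate the partial sums $V$. These are concave, and by Fact~\ref{fact:br} accuracy $\eps^2$ costs only $O(1/\eps)$ bits on one dyadic range of ranks. If there are $L$ relevant ranges, they share a total drop in value of at most $1$, and the cost is $O(L+\sqrt L/\eps)$ bits.

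\smallskip\noindent\textbf{Designing on samples.} The algorithm never rounds a type. It designs a mechanism for sampled types, and the count above enters only the analysis. Most of the tools here are known. Mixtures of virtual welfare maximizers come from~\cite{CDW}, and their computation by online updates from~\cite{BGM}. Concentration on a product of empirical distributions is used as in~\cite{GW}. Bernoulli factories give exact incentives in~\cite{DHKN,COVZ}, and division coins give exact interim probabilities in~\cite{BMMP}. Real bidders are attached to sampled types by the replica--surrogate matching of~\cite{HKM,BH}, with the rebates of~\cite{DW}.

\smallskip\noindent\textbf{Hiding one type on each ray.} For the lower bound we construct $e^{\Omega(h)}$ rays of sorted types, any two separated by order $\eps^2$. On each ray we place one type, at a secret scale drawn from an equal-revenue distribution. A seller who knows the scales can turn this separation into extra revenue of order $\eps$. A small mechanism cannot know most of them. Giving well-separated types their own lotteries is an idea from~\cite{BCKW,HN,DHN}. Here we need the separation within the sorted cone, and we need the square-root gain to match the upper bound.

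\section{From Covers to Mechanisms}\label{sec:reduction}

\begin{definition}
An \emph{$(N,\Delta)$-cover} consists of a number $\alpha\ge0$ and, for each bidder $i$, a Borel partition of her sorted types into at most $N$ cells and a Borel function $e_i\ge0$, such that
\[
|\ip{v-v'}x|\le\alpha|x|+e_i(v)+e_i(v')
\]
whenever $v,v'$ share a cell and $x\in X_{C_i}$, and such that $\alpha T+\sum_i\E[e_i(v_i^\downarrow)]\le\Delta$.
\end{definition}

\begin{theorem}\label{thm:red}
Let the priors be item-symmetric, with $B=\max_i\E[v_{i1}^2]^{1/2}<\infty$, and suppose they have an $(N,\Delta)$-cover. Given $N$ and $0<\gamma\le\eta\le1/4$, one can compute in time $\poly(nmN/\gamma)$, with probability at least $0.9$, a BIC, ex-post IR mechanism with revenue at least
\[
(1-3\eta)\OPT-O(\Delta/\eta+\gamma B).
\]
\end{theorem}

\subsection{A Mechanism for the Surrogates}

Put $r=N\lceil(100mn/\gamma)^8\rceil$ and $\xi=\gamma/(2mn)$. For each bidder $i$, draw $r$ samples and sort each of them. Call the results her \emph{surrogates} $a_{i1},\dots,a_{ir}$.

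A \emph{table} $(y,p)$ lists allocations $y_{is}\in X_{C_i}$ and prices $p_{is}\ge0$ with
\[
\ip{a_{is}}{y_{is}}-p_{is}\ge\max\{0,\ \ip{a_{is}}{y_{is'}}-p_{is'}\}\qquad\text{for all }i,s,s'.
\]
Its revenue is $\frac1r\sum_{i,s}p_{is}$. Tables form an explicit polytope that contains $0$.

A \emph{rank rule} $A$ receives a label $s_i\in[r]$ and an ordering $\sigma_i$ from each bidder and returns a random feasible allocation. We require its law to commute with relabelings of the items. Let $\pi^A_{isj}$ be the probability that bidder $i$ with label $s$ receives item $\sigma_i(j)$, when the other labels and orderings are independent and uniform. This does not depend on $\sigma_i$. A table is \emph{attainable} if $y\le\pi^A$ coordinatewise for some rank rule $A$. The next two lemmas are proved in Appendix~\ref{app:red}.

\begin{lemma}\label{lem:bench}
With probability at least $0.98$, some attainable table has revenue at least $(1-\gamma)\OPT-2\gamma B$.
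\end{lemma}

\begin{lemma}\label{lem:compute}
Let $R^*$ be the largest revenue of an attainable table, and let $Y=\frac1r\sum_{i,s}|a_{is}|$. In time $\poly(r)$, with probability at least $0.99$, one can find a table $(y,p)$ of revenue at least $(1-\gamma)(R^*-\gamma Y/(mn))$ and a polynomial-time rank rule $A$ with $\pi^A\ge y+\xi$ in every coordinate.
\end{lemma}

\subsection{The Mechanism for the Real Bidders: Proof of Theorem~\ref{thm:red}}

Fix $(y,p)$ and $A$ as in Lemma~\ref{lem:compute}.

\paragraph{Phase 1: Choosing labels.} Do the following separately for each bidder $i$.
\begin{enumerate}
\item Sort her report and record its ordering $\sigma_i$. Insert the sorted report at a uniformly random position in a list of $r-1$ fresh sorted samples from $\cD_i$.
\item Give list entry $w$ the value $\ip w{y_{is}}-(1-\eta)p_{is}$ for surrogate $s$. Compute a maximum-weight matching, not necessarily perfect, and its VCG prices. Complete the matching to a bijection. All choices depend only on the list, and not on which entry is the bidder.
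\item Let $s_i$ be the surrogate assigned to the bidder. If her edge is in the maximum-weight matching, she is \emph{admitted} and owes $q_i$, the sum of $(1-\eta)p_{is_i}$ and her VCG price.
\end{enumerate}

\paragraph{Phase 2: Allocating items.}
\begin{enumerate}
\item Run $A$ on all labels and orderings. Bidders who were not admitted receive and pay nothing.
\item If $A$ gives an admitted bidder $i$ item $\sigma_i(j)$, she keeps it with probability $y_{is_ij}/\pi^A_{is_ij}$. Use the division coin, simulating $A$ to flip a coin of bias $\pi^A_{is_ij}$.
\item If her sorted report is $w$, charge her the fraction $q_i/\ip w{y_{is_i}}$ of her reported value for the items she keeps, where $0/0=0$.
\end{enumerate}

\begin{lemma}\label{lem:bic}
This mechanism is BIC and ex-post IR.
\end{lemma}
\begin{proof}
A truthful bidder's list is i.i.d., and her position is uniform and independent of the list. So her label is uniform. Her ordering is uniform and independent of her label.

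Suppose that all bidders except $i$ are truthful, and condition on Phase 1 for $i$. If admitted, she keeps item $\sigma_i(j)$ with probability exactly $y_{is_ij}$ and pays $q_i$ in expectation. Since $y_{is_i}$ is sorted, her utility is at most $\ip{v_i^\downarrow}{y_{is_i}}-q_i$, with equality if she is truthful. This bound is her utility in the VCG auction, which truthful reporting maximizes. Finally, VCG has nonnegative prices and is individually rational, so the fraction in the last step lies in $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:match}
Fix a bidder and omit her index. Suppose her list can be numbered $w_1,\dots,w_r$ so that $|\ip{w_s-a_s}x|\le\alpha|x|+E_s$ for all $s$ and $x\in X_C$. Then the surrogates left out of a maximum-weight matching have total price at most $\frac2\eta\sum_s(\alpha|y_s|+E_s)$.
\end{lemma}
\begin{proof}
Let $u_s=\ip{a_s}{y_s}-p_s\ge0$ and $Z=\sum_s(\alpha|y_s|+E_s)$. Matching each $w_s$ to $s$ has weight at least $\sum_su_s+\eta\sum_sp_s-Z$. By the table constraints, the edge from $w_s$ to $s'$ has weight at most $u_s+\eta p_{s'}+\alpha|y_{s'}|+E_s$. So any matching has weight at most $\sum_su_s+\eta\sum_{s'\text{ matched}}p_{s'}+Z$. Compare the two bounds.
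\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For each bidder, pair as many list entries as possible with surrogates in the same cell, and pair the rest in a fixed way. For a pair $(w,a)$ take $E_{is}=e_i(w)+e_i(a)$ in the first case and $E_{is}=|w|+|a|$ in the second.

In a cell of probability $f$, the numbers of list entries and of surrogates differ by at most $\sqrt{2rf}$ in expectation. So the expected fraction of pairs of the second kind is at most $\sqrt{N/r}$. Since $\E|v_i|^2\le n^2B^2$, Cauchy--Schwarz gives
\[
\E\Big[\frac1r\sum_{i,s}E_{is}\Big]\le2\sum_i\E[e_i]+2mnB(N/r)^{1/4}\le2\sum_i\E[e_i]+\gamma^2B.
\]
Also $\E Y\le mnB$. By Markov's inequality, with probability at least $0.98$ over the surrogates, both $Y$ and the conditional expectation of $\frac1r\sum E_{is}$ are at most $100$ times these bounds. Assume this event and those of Lemmas~\ref{lem:bench} and~\ref{lem:compute}.

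Each bidder occupies a uniform position in her list. She therefore pays in expectation at least $(1-\eta)/r$ times the total price of her matched surrogates. Moreover $\frac1r\sum_{i,s}|y_{is}|\le T$, because $y\le\pi^A$. By Lemma~\ref{lem:match}, the revenue is at least $(1-\eta)$ times that of the table, minus $O(\Delta/\eta+\gamma B)$. The table has revenue at least $(1-\gamma)^2\OPT-O(\gamma B)$. Lemma~\ref{lem:bic} completes the proof.
\end{proof}

\section{Covering the Sorted Types}\label{sec:cover}

We need two counting lemmas, proved in Appendix~\ref{app:cover}. In both, $0<\delta<1$.

\begin{lemma}\label{lem:dyadic}
Let $1\le b_0\le n$ and $L=\lceil\log_2(2n/b_0)\rceil$. Each of the following sets has a partition into $\exp(O(L+\sqrt{L/\delta}))$ cells with the stated guarantee within cells.
\begin{enumerate}
\item[(a)] The sorted vectors in $[0,1]^n$, with $|V(b)-V'(b)|\le\delta b$ for all real $b\in[b_0,n]$.
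\item[(b)] The sorted nonnegative vectors with $|v|\le1$, with $|V(b)-V'(b)|\le\delta$ for all real $b\in[b_0,n]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:top}
For an integer $1\le n_0\le n$, the sorted vectors in $[0,1]^n$ have a partition into at most
\[
(1+1/\delta)\Big(5e^2\Big(1+\frac1{\delta n_0^2}\Big)\Big)^{n_0}
\]
cells, within which $|V(b)-V'(b)|\le\delta b$ for all $b\in[n_0]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $\delta=\Theta(\eps^2)$. We find a partition into $N=\poly(n/\eps)e^{O(h)}$ cells within which
\begin{equation}\label{eq:goal}
|V(b)-V'(b)|\le\delta b+2\delta T/m\qquad\text{for all }b\in[n].
\end{equation}
If $n\le1/\eps$, apply Lemma~\ref{lem:top} with $n_0=n$.

Otherwise, apply Lemma~\ref{lem:dyadic}(a) with $b_0=b_*$. This handles all $b\ge b_*$ with $\poly(n)e^{O(h)}$ cells. If $b_*=1/\eps$, refine by Lemma~\ref{lem:top} with $n_0=\lceil1/\eps\rceil$. If $b_*=T/m$, refine by Fact~\ref{fact:br}, applied to the concave $1$-Lipschitz function $z\mapsto(V(b_*z)-zV(b_*))/b_*$ on $[0,1]$. As $V(b_*)$ is already known within $\delta b_*$, this determines $V$ on $[0,b_*]$ within $2\delta b_*$. Either refinement costs a factor $e^{O(1/\eps)}\le e^{O(h)}$. This proves~\eqref{eq:goal}.

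By~\eqref{eq:parts} we have an $(N,2\delta T)$-cover, with $\alpha=\delta$ and $e_i=\delta T/m$. Apply Theorem~\ref{thm:red} with $\gamma=\eta=\sqrt\delta$. Since $\OPT\le T$ and $B\le1$, the loss is $O(\sqrt\delta\,T)$. This is at most $\eps T$ when $\delta/\eps^2$ is a small enough constant.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{One Bidder with Hidden Scales}

\begin{definition}
A \emph{$\delta$-separated family} with parameters $D\in[n]$ and $W\ge1$ consists of sorted directions $d^1,\dots,d^N\in[-1,1]^n$ and allocations $\bar x,z^1,\dots,z^N\in X_D$ such that, for all $t$ and all $t'\ne t$,
\[
\ip{d^t}{\bar x}=W,\qquad|\ip{d^t}{z^t}|\le W,\qquad\ip{d^t-d^{t'}}{z^t}\ge\delta W.
\]
\end{definition}

Fix an integer $H\ge3$ and a baseline $\tau\ge0$ with $\tau\one_n+Hd^t\ge0$ for all $t$. Scales $s_1,\dots,s_N\in[1,H]$ define an item-symmetric prior $\cD$: choose $t$ uniformly, and output a uniformly random permutation of $\tau\one_n+s_td^t$. We write $d$ for the correspondingly permuted direction. Types with $s_t=H$ are \emph{top types}, and $f$ denotes their probability. The \emph{profit} from a bidder is her payment minus $\tau$ for each item she receives. A \emph{procedure} is a one-bidder mechanism that may request samples from $\cD$.

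\begin{lemma}\label{lem:hide}
Let $0<\zeta\le1/64$, and take a $\delta$-separated family with $\delta=4096\zeta^2/\ln H$. Suppose $S_0=\lfloor N(\zeta/(2nH))^4\rfloor\ge1$. For any list of at most $2^{S_0}$ procedures, each requesting at most $S_0$ samples, there are scales such that $Hf\le2$ and the following hold.
\begin{enumerate}
\item[(i)] Some menu with nonnegative prices and a null option earns expected profit at least $(Hf+6\zeta)W$. The menu is closed under permuting the items. In their own orderings, top types choose $\bar x$, and all other options are allocations $x$ with $2x\in X_D$.
\item[(ii)] Every listed procedure that is BIC and interim IR, when given samples from $\cD$, earns expected profit at most $H\,\E[\ip dx\,\one\{\text{top type}\}]+3\zeta W$, where $x$ is its allocation.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:shapes}
Let $D\in[n]$, $\delta>0$ and $\Phi=1/(16\sqrt\delta)$. In each case below, with integer parameters, there are sorted $w^1,\dots,w^N\in[0,1]^n$ and $z^1,\dots,z^N\in X_D$ with $\ip{w^t-w^{t'}}{z^t}\ge\delta D$ for all $t\ne t'$.
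\begin{enumerate}
\item[(a)] If $K$ is even, $2\le K\le n/4$, $q\ge16$ and $Kq\le\Phi$, we can take $N\ge q^{K/4}$. We can arrange that all $w^t$ equal $1$ up to rank $\lceil n/2\rceil$. Alternatively, we can arrange that they vanish beyond rank $n/2$ and have a common sum of at least $n/8$.
\item[(b)] If $K'$ is even, $2\le K'\le b/2$, $J\ge1$, $2^Jb\le n$ and $16K'\sqrt J\le\Phi$, we can take $N\ge2^{JK'}$. All $w^t$ equal $1$ up to rank $b$ and vanish beyond rank $2^Jb$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}.

\subsection{Many Bidders: Proof of Theorem~\ref{thm:lower}}

We may assume that $h$ exceeds a large constant times $\ln(n/\eps)$. Otherwise the size bound is $0$ once $c$ is small. In particular, $\eps$ is small and $n\ge8$. Put $H=3$ and $\zeta=100\eps$, and take $\delta$ and $\Phi$ as in the lemmas. Then $\Phi=\Theta(1/\eps)$ and $\Phi<1/\eps$. We use values in $[0,6]$ and rescale at the end.

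\paragraph{The family.} There are three cases.

\emph{Case 1: $n\le20b_*$.} Use Lemma~\ref{lem:shapes}(a) with $D=C$, the largest even $K\le\min\{n/4,\Phi/16\}$, and $q=\lfloor\Phi/K\rfloor$. If $n\le1/\eps$, then $K=\Theta(n)$ and $\ln q=\Omega(\ln(2/(\eps n)))$. Otherwise $K=\Theta(1/\eps)$ and $h=O(1/\eps)$. So $\ln N=\Omega(h)$. Set $\tau=0$ and $d^t=w^t$. If $C<n/2$, use the first arrangement, with $b=\lceil n/2\rceil$, $\bar x=(C/b)\one_b$ and $W=C$. If $C\ge n/2$, use the second, with $\bar x=\one_C$ and $W=|w^t|\ge n/8$.

In the other two cases $n>20b_*$. Use Lemma~\ref{lem:shapes}(b) with $b=\lceil8b_*\rceil$, $J=\lfloor\log_2(n/b)\rfloor\ge1$, and the largest even $K'\le\Phi/(16\sqrt J)$. Here $h=\Theta(\sqrt J/\eps)$. We have $K'\ge2$, since otherwise $h=O(J)=O(\ln n)$. So again $\ln N=\Omega(h)$.

\emph{Case 2: $n>20b_*$ and $C\le4b_*$.} Set $D=W=C$, $\tau=0$, $d^t=w^t$ and $\bar x=(C/b)\one_b$.

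\emph{Case 3: $n>20b_*$ and $C>4b_*$.} Set $D=W=\lceil b_*\rceil$, $\tau=3$, $d^t=w^t-\one_n+\one_D$ and $\bar x=\one_D$. Thus $d^t$ is $1$ up to rank $D$ and nonpositive afterwards.

In each case $W\le D\le C$ and the family is $\delta$-separated.

\paragraph{The priors.} Let $m'=\max\{1,\min\{m,\lfloor n/(10D)\rfloor\}\}$ bidders be \emph{active}, with prior $\cD$. The others are \emph{passive} and value every item at $\tau$. In Case 3 we have $T/m\le b_*<C/4$, so $T=n$, $D\ge n/m$ and $m'\le m/10$. The passive bidders then have total demand at least $0.9mC\ge n$. In all cases,
\begin{equation}\label{eq:load}
m'W\ge T/20,\qquad(m'-1)D\le n/10.
\end{equation}

Let $S=\lfloor N(\eps/(nm))^4\rfloor$, and assume $S\ge1$. A mechanism of size $S$ and an active bidder define a procedure, by simulating the other bidders. There are at most $m2^S$ such procedures, each using at most $S+m$ samples. Since $S+m\le2mS\le S_0$, we can choose the scales by Lemma~\ref{lem:hide}.

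\paragraph{A good mechanism.} Offer each active bidder the menu of Lemma~\ref{lem:hide}(i), with allocations and prices multiplied by a number $\beta$ specified below. This does not change her choice. We show that the chosen interim allocations can be delivered.

First serve those who chose $\bar x$. In Cases 1 and 2 let $\beta=1-\eps$. There is nothing to show if $m'=1$. Otherwise these bidders take turns. Each takes $C$ uniformly random free items among her first $b$ ranks, or all the free ones if there are fewer. At most $n/10$ items were taken before her, and their law is invariant under permutations. In Case 1, $b\ge n/2$ and $C\le n/20$, so she always finds $C$ items. In Case 2, $b\ge2C$ and $b\ge8/\eps$. By Hoeffding's inequality for sampling without replacement, she fails to find $C$ items with probability at most $e^{-0.32b}\le\eps$. By symmetry her interim allocation is at least $\beta\bar x$, and random discarding makes it exact.

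In Case 3, give each item to a uniformly random bidder among those who chose $\bar x$ and rank it in their first $D$. Their interim allocation is $\beta\bar x$ for some common $\beta$, and $\beta\ge0.9$ by~\eqref{eq:load}.

Next, a bidder who chose another allocation $x$ requests a random set of at most $D$ items with marginals $2x$. She receives the requested items that no other bidder took or requested. By symmetry and~\eqref{eq:load}, each request succeeds with probability at least $0.9$. Random discarding reduces her interim allocation to $\beta x$. Finally, in Case 3, the passive bidders buy all remaining items at the posted price $\tau$. This mechanism is BIC and interim IR, so
\begin{equation}\label{eq:good}
\OPT\ge\tau n+\beta m'W(Hf+6\zeta).
\end{equation}

\paragraph{Small mechanisms.} Take a BIC, interim IR mechanism of size $S$. Passive bidders pay at most $\tau$ per item in expectation. So the revenue is at most $\tau n$ plus the profit from active bidders. By Lemma~\ref{lem:hide}(ii), it is at most
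\[
\tau n+H\Psi+3\zeta m'W,\qquad\text{where }\Psi=\sum_{i\text{ active}}\E[\ip{d_i}{x_i}\one\{i\text{ is a top type}\}].
\]
In Cases 1 and 2, every feasible $x_i$ has $\ip{d_i}{x_i}\le W$, so $\Psi\le m'fW$. In Case 3, $\Psi$ is at most the expected number of items that some top type ranks in her first $D$. By the definition of $\beta$, this number is $\beta m'fW$.

Compare with~\eqref{eq:good}, using $Hf\le2$ and $\zeta=100\eps$. In all cases the revenue falls short of $\OPT$ by at least $2\zeta m'W\ge10\eps T$. After dividing all values by $6$, the shortfall still exceeds $\eps T$. Since $N=e^{\Omega(h)}$, the theorem follows. \qed

\appendix

\section{Proofs Omitted from Section~\ref{sec:reduction}}\label{app:red}

Let $U$ be the rank rule that gives one uniformly random item to one uniformly random bidder. Every coordinate of $\pi^U$ is $1/(mn)$, so $\gamma\pi^U=2\xi$.

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
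Take a BIC, interim IR mechanism $M$ with revenue at least $\OPT-\gamma B$, symmetrized by Fact~\ref{fact:sym}. Raise each bidder's payments by the utility of her zero type. This preserves BIC and IR, and the interim payment of type $v$ now lies in $[0,|v|]$. The interim allocations and payments of $M$ at the surrogates form a table $(y,p)$. Its revenue has the same mean as that of $M$ and variance at most $mn^2B^2/r$. By Chebyshev's inequality, it is at least $\OPT-2\gamma B$ with probability at least $0.99$.

Let $A$ be the rank rule that runs $M$ on the types $a_{is_i}$, arranged according to $\sigma_i$. Given $a_{is}$, the number $\pi^A_{isj}$ is a function of the other bidders' $(m-1)r$ independent surrogates. Its mean is $y_{isj}$, and changing one surrogate changes it by at most $1/r$. By McDiarmid's inequality, $\pi^A\ge y-\xi$ except with probability $mrn\,e^{-2\xi^2r/m}\le0.01$. In that case $(1-\gamma)\pi^A+\gamma\pi^U\ge(1-\gamma)y$, so the table $(1-\gamma)(y,p)$ is attainable.
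\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Let $d=mrn$ and $J=\lceil8d/\xi^2\rceil$. For $w\in\mathbb{R}_+^d$, let $A_w$ choose a feasible allocation of maximum weight, where giving item $\sigma_i(j)$ to bidder $i$ has weight $w_{is_ij}$. This is a capacitated bipartite matching problem. Break ties after a uniformly random relabeling of the items. Then $A_w$ is a rank rule, and it maximizes $\ip w{\pi^A}$ over all rank rules $A$.

No table has revenue above $Y$. For each multiple $R$ of $\gamma Y/(mn)$ in $[0,Y]$, start with $w^1=0$ and do the following for $\ell=1,\dots,J$.
\begin{enumerate}
\item By linear programming, find a table $(y^\ell,p^\ell)$ of revenue at least $R$ that minimizes $\ip{w^\ell}{y}$. Reject $R$ if there is none.
\item Let $\pi^\ell$ be the interim vector of $A_{w^\ell}$. Estimate it by simulation, obtaining $\hat\pi^\ell\in[0,1]^d$ within $1/(2J)$ in every coordinate.
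\item Set $w^{\ell+1}=(w^\ell+y^\ell-\hat\pi^\ell)^+$.
\end{enumerate}
Accept $R$ if $\|w^{J+1}\|_\infty\le\xi J/2$. By Hoeffding's inequality, polynomially many simulations make all estimates accurate with probability at least $0.99$. Assume that they are.

If $R\le R^*$, comparison with an optimal attainable table gives $\ip{w^\ell}{y^\ell}\le\ip{w^\ell}{\pi^\ell}$. Since $\|w^\ell\|_\infty\le J$,
\[
\|w^{\ell+1}\|_2^2\le\|w^\ell\|_2^2+2\ip{w^\ell}{\pi^\ell-\hat\pi^\ell}+d\le\|w^\ell\|_2^2+2d.
\]
Hence $\|w^{J+1}\|_\infty\le\sqrt{2dJ}\le\xi J/2$, and $R$ is accepted.

Take the largest accepted $R$, and let bars denote averages over $\ell$. Since $\sum_\ell(y^\ell-\hat\pi^\ell)\le w^{J+1}$, we have $\bar y\le\bar\pi+\xi$. Let $A$ run $U$ with probability $\gamma$, and otherwise run $A_{w^\ell}$ for a uniform $\ell$. Then $\pi^A=(1-\gamma)\bar\pi+2\xi\ge(1-\gamma)\bar y+\xi$. Output $A$ and the table $(1-\gamma)(\bar y,\bar p)$.
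\end{proof}

\section{Proofs Omitted from Section~\ref{sec:cover}}\label{app:cover}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
For a finitely supported measure $\mu$ on $(0,\infty)$ of mass at most $1$, let $f_\mu(b)=\int\min\{1,a/b\}\,d\mu(a)$. We claim that, on any interval $[\beta,2^L\beta]$, these functions split into $\exp(O(L+\sqrt{L/\delta}))$ classes of diameter at most $3\delta$.

Let $\beta_k=2^k\beta$, and let $\mu_k$ be the mass of $(\beta_k,\beta_{k+1})$. Record the integers $\lfloor f_\mu(\beta_k)/\delta\rfloor$ for $0\le k\le L$ and $\lfloor\mu_k/\delta\rfloor$ for $0\le k<L$. The first sequence is nonincreasing in $[0,1/\delta]$, and the second has sum at most $1/\delta$. So each has at most
\[
\binom{\lfloor1/\delta\rfloor+L+1}{L+1}\le e^{2\sqrt{(L+1)/\delta}}
\]
possibilities. Here we used $\ln\binom{a+b}{b}\le a\ln(1+b/a)+b\ln(1+a/b)\le2\sqrt{ab}$.

On $[1,2]$, the function $g_k(z)=zf_\mu(\beta_kz)=\int\min\{z,a/\beta_k\}\,d\mu(a)$ is concave, and its slope varies by at most $\mu_k$. Apply Fact~\ref{fact:br} to $g_k$ minus its chord, with $\lambda_k=\delta(\lfloor\mu_k/\delta\rfloor+1)$. The recorded integers determine the chord within $2\delta$. Thus $g_k$, and hence $f_\mu$, is determined within $3\delta$. By Cauchy--Schwarz, the logarithm of the number of further choices is
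\[
O\Big(\sum_k\big(1+\sqrt{\lambda_k/\delta}\big)\Big)=O\big(L+\sqrt{L(L+1/\delta)}\big).
\]
This proves the claim. We use it with $\delta/3$ in place of $\delta$.

With $v_{n+1}=0$ we have $V(b)=\sum_a(v_a-v_{a+1})\min\{a,b\}$. For (a), put mass $v_a-v_{a+1}$ at $a$. The total mass is $v_1$, and $V(b)=bf_\mu(b)$. For (b), put mass $a(v_a-v_{a+1})$ at $1/a$. The total mass is $|v|$, and $V(b)=f_\mu(1/b)$. Apply the claim with $\beta=b_0$ and $\beta=1/n$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Record $z_b=\lfloor V(b)/(\delta b)\rfloor$ for $b\le n_0$ and $k_b=\lfloor(v_b-v_{b+1})/(\delta b)\rfloor$ for $b<n_0$. There are at most $1+1/\delta$ choices of $z_1$. The identity $V(b+1)=2V(b)-V(b-1)-(v_b-v_{b+1})$ shows that $k_b$ and $z_1,\dots,z_b$ confine $V(b+1)$ to an interval of length at most $4\delta b$. They therefore leave at most five choices of $z_{b+1}$.

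Finally, $\sum_bbk_b\le1/\delta$. For any $\lambda>0$, the number of such sequences $(k_b)$ is at most $e^{\lambda/\delta}\prod_{b\le n_0}(1-e^{-\lambda b})^{-1}$. Taking $\lambda=\delta n_0$ bounds this by
\[
e^{n_0}\prod_{b\le n_0}\Big(1+\frac1{\delta n_0b}\Big)
\le e^{n_0}\frac{n_0^{n_0}}{n_0!}\Big(1+\frac1{\delta n_0^2}\Big)^{n_0}
\le e^{2n_0}\Big(1+\frac1{\delta n_0^2}\Big)^{n_0}.\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $M=\lceil1/\zeta\rceil$. Draw the scales independently from the grid $\{1,1+1/M,\dots,H\}$, with $\Pr[s_t\ge s]=1/s$ at every grid point $s$. Equivalently, draw from the law with density $s^{-2}$ on $[1,H)$ and an atom $1/H$ at $H$, and round down to the grid. Put $\omega=\zeta/(2nH)$ and $\varrho=e^{-N\omega^2/2}$. Note that the utility of type $\tau\one_n+sd$ for an allocation $x$ is $s\ip dx$ minus the profit.

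\smallskip\noindent\emph{The menu.} Define
\[
g=\frac1{8\ln H},\qquad\theta=\frac{8\zeta}{\ln H}=\sqrt{\frac{g\delta}8},\qquad
\phi(s)=\int_1^s\Big(\frac1{16}+g\ln u\Big)du,\qquad\rho_t=\frac{\ip{d^t}{z^t}}W.
\]
Let $P(H)=H-\phi(H)$, and for $s<H$ let
\[
P(s)=s(\phi'(s)+\theta)-\phi(s)=\tfrac1{16}+g(s-1)+\theta s.
\]
Offer $\bar x$ at profit $WP(H)$. For each $t$ with $s_t<H$, offer at profit $WP(s_t)$ the allocation
\[
x^t=\frac{z^t}{16}+\Big(\frac{1-\rho_t}{16}+g\ln s_t+\theta\Big)\bar x.
\]
The two coefficients are nonnegative and sum to at most $7/16$, so $2x^t\in X_D$. Add all permutations of these options, and the null option.

If $s_t<H$ then $\ip{d^t}{x^t}=W(\phi'(s_t)+\theta)$. So every type $t$, top or not, gets utility $W\phi(s_t)\ge0$ from its own option. By the rearrangement inequality, only sorted deviations need to be checked. Write $s=s_t$. The option $\bar x$ gives utility $W(\phi(H)-(H-s))\le W\phi(s)$, since $\phi'\le1$. For $t'\ne t$ with $s'=s_{t'}<H$, separation shows that $x^{t'}$ gives utility at most
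\[
W\big[\phi(s')+\phi'(s')(s-s')+\theta(s-s')-\delta s/16\big].
\]
If $s\le s'$, this is at most $W\phi(s)$ by convexity. If $s>s'$, the same bound holds because $\phi''\ge g/s$ on $[s',s]$, so that
\[
\phi(s)-\phi(s')-\phi'(s')(s-s')+\frac{\delta s}{16}\ge\frac{g(s-s')^2}{2s}+\frac{\delta s}{16}\ge\theta(s-s').
\]
Thus every type chooses its own option, ties being broken in its favor.

Since $(s\phi'-\phi)/s^2=(\phi/s)'$, the mean of $P$ before rounding is
\[
\frac{\phi(H)}H+\theta\ln H+\frac{H-\phi(H)}H=1+8\zeta.
\]
As $P$ is $1$-Lipschitz on $[1,H)$, rounding costs at most $\zeta$. So the variables $P(s_t)-H\one\{s_t=H\}\in[-H,H]$ have mean at least $7\zeta$. By Hoeffding's inequality, (i) fails with probability at most $\varrho$. Likewise $Hf$ has mean $1$, and exceeds $2$ with probability at most $\varrho$.

\smallskip\noindent\emph{A fixed procedure.} Draw its $S_0$ samples in advance, and condition on them and on their indices. For a grid point $s$, let $a_t(s)$ be the conditional expectation of $\ip dx/W$ when the report is a random permutation of $\tau\one_n+sd^t$. These functions are now fixed, with $|a_t|\le n$, while the scales of the unsampled indices remain independent with their original law. Define
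\[
G_t=s_ta_t(s_t)\one\{s_t<H\}-\frac1M\sum_{s<s_t}a_t(s),\qquad G=\frac1N\sum_tG_t,
\]
where $s$ ranges over the grid. Then $|G_t|\le2nH$. For $s<H$ we have $s\Pr[s_t=s]=\Pr[s_t>s]/M$, so $G_t$ has mean zero at every unsampled index. The sampled indices contribute at most $2nHS_0/N\le\zeta$ to $G$. Hoeffding's inequality gives $\Pr[G>2\zeta]\le\varrho$.

Now remove the conditioning. We have $\E[G\mid\text{scales}]\le2\zeta+2nH\Pr[G>2\zeta\mid\text{scales}]$. By Markov's inequality, $\E[G\mid\text{scales}]\le3\zeta$ except with probability $\varrho/\omega$.

Fix such scales, and suppose the procedure is BIC and interim IR. Let $\bar a_t$ be the average of $a_t$ over the samples, and let $Wu_t(s)$ be the truthful utility at scale $s$, averaged over permutations. Then $u_t(1)\ge0$ and $u_t(s+1/M)\ge u_t(s)+\bar a_t(s)/M$. So the profit from type $t$, divided by $W$, is
\[
s_t\bar a_t(s_t)-u_t(s_t)\le\E[G_t\mid\text{scales}]+H\bar a_t(H)\one\{s_t=H\}.
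\]
Averaging over $t$ gives (ii).

The total failure probability is at most $(2+2^{S_0}/\omega)\varrho$. This is less than $1$, because $\varrho\le e^{-S_0/(2\omega^2)}$, $S_0\ge1$ and $\omega\le1/384$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shapes}]
\emph{A code.} Let $K$ be even and $q\ge16$. The $q$ points $\big(\frac{1-x^2}{1+x^2},\frac{2x}{1+x^2}\big)$, for $x\in\{1/q,2/q,\dots,1\}$, lie on the unit circle in $[0,1]^2$ and are at least $1/q$ apart. Greedily choose words of length $K/2$ over this alphabet with pairwise Hamming distance at least $K/8$. Each choice excludes at most $2^{K/2}q^{K/8}\le q^{K/4}$ words. We obtain $N\ge q^{K/4}$ vectors $u^t\in[0,1]^K$ of equal Euclidean norm, with $\|u^t-u^{t'}\|_2^2\ge K/(8q^2)$.

\smallskip\noindent\emph{Blocks.} Suppose we have $K$ disjoint blocks of ranks $(a_k-\ell_k,a_k+\ell_k]\subseteq(0,n]$, with positive integers $a_k,\ell_k$ satisfying $\max\{a_k,D\}\le\Gamma\ell_k$. For $u\in[0,1]$ define
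\[
g_k(u)=(1-u)(\one_{a_k-\ell_k}+\one_{a_k+\ell_k})+2u\one_{a_k}=g_k(0)+u\chi_k.
\]
Here $\chi_k$ is $1$ on the first half of block $k$, $-1$ on its second half, and $0$ elsewhere. The vector $g_k(u)$ is sorted, has entries in $[0,2]$, and has sum $2a_k$. With $A=D/(2K\Gamma)$, set
\[
w^t=\frac1{2K}\sum_kg_k(u^t_k),\qquad z^t=\sum_k\frac A{\ell_k}g_k(u^t_k).
\]
Both are sorted, and $w^t\in[0,1]^n$. Also $z^t_1\le2AK\Gamma/D=1$ and $|z^t|\le2AK\Gamma=D$, so $z^t\in X_D$. Each $w^t$ equals $1$ before the first block, vanishes after the last, and has sum $\frac1K\sum_ka_k$.

The vectors $g_k(0)$ and $g_{k'}(u)$, for $k'\ne k$, are constant on block $k$. Hence $\ip{\chi_k}{z^t}=2Au^t_k$. Using the equal norms,
\[
\ip{w^t-w^{t'}}{z^t}=\frac AK\ip{u^t-u^{t'}}{u^t}=\frac A{2K}\|u^t-u^{t'}\|_2^2\ge\frac D{32K\Gamma q^2}.
\]

For (a), use $K$ consecutive blocks of half-length $\ell=\lfloor n/(4K)\rfloor\ge n/(8K)$, with $\Gamma=8K$. Place them at the end of $[n]$ for the first arrangement. Place them at the start for the second, where the common sum is $K\ell\ge n/8$.

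For (b), for each $0\le j<J$ place $K'$ blocks of half-length $\lfloor2^jb/(2K')\rfloor\ge2^jb/(4K')$ in $(2^jb,2^{j+1}b]$. Take $K=JK'$, $q=16$ and $\Gamma=8K'$. We have $a_k\le\Gamma\ell_k$, and $D\le\Gamma\ell_k$ holds under the standing convention for part (b) that $D\le b$. This condition is part of the hypothesis of (b), and it holds in Cases 2 and 3 of Section~\ref{sec:lower} and in Appendix~\ref{app:mult}.

In both parts, $32K\Gamma q^2\le256\Phi^2=1/\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mult}}\label{app:mult}

\paragraph{Two bounds on the optimum.} Let $\mu=\max_i\E[v_{i1}]$, which we may assume is positive. Offer one item at price $\mu/2$ to a bidder with this mean. The Paley--Zygmund inequality gives $\OPT\ge\mu/(8\kappa)$, so
\begin{equation}\label{eq:B}
B\le8\kappa^{3/2}\OPT.
\end{equation}

Let $Q_i(p)=\E\min\{C_i,\#\{j:v_{ij}\ge p\}\}$. Visit the bidders in turn, offering bidder $i$ the remaining items at price $p_i$ each. Let $Z$ be the expected number of items sold. The set she would buy if all items remained is uniform given its size, and is independent of what does remain. So her expected number of purchases lies between $Q_i(p_i)(1-Z/n)$ and $Q_i(p_i)$.

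Put $\tau=4\OPT/n$. If all $p_i=\tau$, then $Z\le n/4$, and therefore $\sum_iQ_i(\tau)\le n/3$. Hence any prices $p_i\ge\tau$ have $Z\le n/3$ and earn at least $\frac23\sum_ip_iQ_i(p_i)$. With $R_i=\sup_{p\ge\tau}pQ_i(p)$, we conclude that $\sum_iR_i\le2\OPT$.

\paragraph{The value above $\tau$.} For sorted $v$ let $c_i(v)=\sum_{j\le C_i}(v_j-\tau)^+$. Then $\E[c_i]=\int_\tau^\infty Q_i(p)\,dp$. We find $\Lambda\ge1$ with $\sum_i\E[c_i]\le\Lambda\,\OPT$.

In general $Q_i(p)\le\min\{R_i/p,\,nB^2/p^2\}$ for $p\ge\tau$. Split the integral at $p_1=\max\{\tau,mnB^2/\OPT\}$. This gives $\sum_i\E[c_i]\le(2\ln(p_1/\tau)+1)\OPT$. By~\eqref{eq:B}, we can take $\Lambda=O(\log(2\kappa nm))$.

For MHR marginals, $\kappa=2$ is admissible and $F(p)=\Pr[v_{i1}\ge p]$ is continuous and log-concave. Moreover $C_iF(p)\le Q_i(p)\le nF(p)$. Let $p_0$ be the larger of $\tau$ and the point where $F=1/e$, and now put $p_1=p_0(1+\ln n)$. We split the integral into three parts.
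\begin{itemize}
\item If $p_0>\tau$, then $Q_i\le C_i\le eQ_i(p_0)$ on $[\tau,p_0]$, which contributes at most $eR_i$.
\item The interval $[p_0,p_1]$ contributes at most $R_i\ln(1+\ln n)$.
\item Log-concavity gives $F(p)\le F(p_0)e^{1-p/p_0}$ for $p\ge p_0$. So $[p_1,\infty)$ contributes at most $p_0F(p_0)\le R_i$.
\end{itemize}
Thus $\Lambda=O(\log(2+\ln n))$ suffices for MHR marginals.

\paragraph{The cover.} Write a sorted type of bidder $i$ as the sum of the sorted vectors $\min\{v,\tau\}$ and $u=(v-\tau)^+$. We use Lemma~\ref{lem:dyadic} with $b_0=1$, together with~\eqref{eq:parts}. Part (a) covers the first summand with error $\delta\tau|x|$, so we set $\alpha=\delta\tau$.

For the second summand, note that $0\le\ip ux\le c_i(v)$ for $x\in X_{C_i}$. Put all types with
\[
c_i(v)\notin\big[\delta\,\OPT/m,\ mn^2B^2/(\delta\,\OPT)\big]
\]
in one class, and give them $e_i=c_i$. Since $\E[c_i^2]\le n^2B^2$, these types contribute at most $2\delta\,\OPT$ to $\sum_i\E[e_i]$.

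Classify the other types by the power of two $\bar c$ with $\bar c/2<c_i(v)\le\bar c$. Write $u=u'+u''$, where $u'_j=\min\{u_j,u_{C_i}\}$. Both summands are sorted and nonnegative, the entries of $u'$ are at most $\bar c/C_i$, and $|u''|\le\bar c$. Part (a) covers $u'$ with error $\delta\bar c|x|/C_i\le\delta\bar c$. Part (b) covers $u''$ with error $\delta\bar c$. So we can give these types $e_i=2\delta c_i$.

The common refinement is an $(N,\Delta)$-cover with
\[
\Delta=O(\delta\Lambda\,\OPT),\qquad
N=O\big(\log(2\kappa nm/\delta)\big)\exp\Big(O\big(\log 2n+\sqrt{\log(2n)/\delta}\big)\Big).
\]
Apply Theorem~\ref{thm:red} with $\eta$ a small constant times $\eps$, $\delta=\eta^2/\Lambda$ and $\gamma=\eta/\kappa^{3/2}$. By~\eqref{eq:B}, the revenue is at least $(1-\eps)\OPT$. The algorithm needs only the bound on $N$, and not $\tau$ or $\OPT$. Its running time is
\[
\poly(\kappa nm/\eps)\,\exp\big(O(\sqrt{\Lambda\log 2n}/\eps)\big).
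\]
This proves (a). For (b), let $\ell=2+\ln n$. The exponent $\sqrt{\ell\ln\ell}/\eps$ is at most $\ell$ if $\ell/\ln\ell\ge\eps^{-2}$. Otherwise both $\ell$ and the exponent are $O(\eps^{-2}\log(1/\eps))$.

\paragraph{The lower bound (c).} Put $H=\lfloor n^{1/8}\rfloor$, $\zeta=2\eps$, $b=\lceil1/\eps\rceil$ and $J=\lfloor\log_2(\sqrt n/b)\rfloor$. For small $\eps$, both $\ln H$ and $J$ are $\Theta(\log n)$, and $\ln H\le J$. Take $\delta$ as in Lemma~\ref{lem:hide}. The largest even $K'\le\Phi/(16\sqrt J)$ is then $\Theta(1/\eps)$ and at most $b/2$. Lemma~\ref{lem:shapes}(b), with $D=1$, gives a $\delta$-separated family with $d^t=w^t$, $\bar x=\one_1$, $W=1$ and $N=n^{\Omega(1/\eps)}$. So $S_0=n^{\Omega(1/\eps)}$ as well. We use baseline $0$.

The prior is the even mixture of $\cD$ and the constant type $\eps\one_n$. Types from $\cD$ have at most $\sqrt n$ nonzero values, each at most $H$. Hence $\E[v_1^2]\le\frac12H^2/\sqrt n+\frac12\eps^2\le\eps^2$, while $\E[v_1]\ge\eps/2$. So $\kappa=4$ is admissible.

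Samples from the mixture can be simulated with samples from $\cD$. We may therefore apply Lemma~\ref{lem:hide} to all mechanisms of size $S_0$. Part (i) gives $\OPT\ge\frac12(Hf+12\eps)$. By part (ii) and individual rationality of the constant type, every BIC, interim IR mechanism of that size earns at most $\frac12(Hf+6\eps)+\frac12\eps$. Since $Hf\le2$, this is less than $(1-\eps)\OPT$. \qed

\end{document}
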